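\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\s}{\sigma}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\hn}{{\bar n_0}}
\DeclareMathOperator*{\coeff}{coeff}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Hom}{Hom}
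\DeclareMathOperator{\Ext}{Ext}

\title[Rank $3$ pairs without flips]{Hodge polynomials of the moduli
spaces of rank $3$ pairs, without flips}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 14H60. Secondary: 14D20, 14F45.}
\keywords{Moduli space, complex curve, stable pair, Hodge polynomial.}

\begin{document}

\begin{abstract}
Let $X$ be a smooth complex projective curve of genus at least $2$. We
give a short proof of Mu\~noz's formula for the Hodge polynomials of
the moduli spaces of $\s$-stable triples of rank $(3,1)$ on $X$. The
parameter $\s$ stays fixed, so no critical value is crossed. The
formula comes from stratifying one family of pairs in two ways, together
with one Hecke modification of rank $2$ bundles. The Hodge polynomials
of the moduli spaces of stable bundles of ranks $2$ and $3$ and coprime
degree are obtained along the way.
\end{abstract}

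\maketitle

\section{Introduction}\label{sec:intro}

Fix a smooth complex projective curve $X$ of genus $g\geq 2$. A
\emph{triple} $(E_1,E_2,\phi)$ of type $(n_1,n_2,d_1,d_2)$ is a map
$\phi\colon E_2\to E_1$ of vector bundles on $X$, where $E_i$ has rank
$n_i$ and degree $d_i$. Each $\s\in\RR$ defines a notion of stability
for triples and a projective moduli space $\cN_\s(n_1,n_2,d_1,d_2)$
\cite{BGP,Sch}. If $n_2=1$, then after a twist a triple is a bundle with
a section, that is, a \emph{pair}.

The Hodge polynomials $e(\cN_\s)=\sum h^{i,j}(\cN_\s)u^iv^j$ of the
moduli spaces of pairs have been computed by moving $\s$ and recording
the change, or \emph{flip}, at each critical value. Thaddeus \cite{Th}
introduced this method in rank $2$. Mu\~noz \cite{Mu} carried it out in
rank $3$, cutting each flip locus into as many as six pieces. Mozgovoy
and Reineke \cite{MR} then found a formula for every rank. They express
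each flip as an identity in the Hall algebra of triples, integrate it by
means of a vanishing theorem for $\Ext^2$ of triples, and multiply over
all critical values. They evaluate the product using the motive of the
stack of all bundles and Zagier-type solutions of the
Harder--Narasimhan recursion.

Here we prove the rank $3$ formula directly, at a fixed value of $\s$.
Throughout, $[\,\cdot\,]$ is the integer part, rational functions of $x$
are expanded at $x=0$, and
 $$
 q=uv,\qquad J=(1+u)^g(1+v)^g,\qquad K=(1+u^2v)^g(1+uv^2)^g,
 $$
 $$
 Z(x)=\frac{(1+ux)^g(1+vx)^g}{(1-x)(1-qx)}\, .
 $$

\begin{theorem}[{\cite[Theorem 1.1]{Mu}}]\label{thm:main}
Let $\s>\frac{d_1}{3}-d_2$ be such that
$\frac{\s+d_1+d_2}{2}\notin\ZZ$. Put
$n_0=\left[\frac{\s+d_1+d_2}{2}\right]+1$ and
$\hn=2\left[\frac{n_0+1}{2}\right]$. Then
$\cN_\s=\cN_\s(3,1,d_1,d_2)$ satisfies
 $$
 \begin{aligned}
 e(\cN_\s)=J^2\coeff_{x^0}\frac{Z(x)}{x^{d_1-d_2}}\Bigg[&
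 \left(\frac{q^{2d_1-2d_2-2n_0}x^{n_0}}{1-q^{-2}x}
  -\frac{q^{2g-2-2d_1+3n_0}x^{n_0}}{1-q^3x}\right)
 \frac{K-q^gJ}{(1-q)^2(1-q^2)}\\
 &+\frac{q^{g-1}J}{(1-q)^2(1+q)}\Bigg(
 \frac{q^{2d_1-2d_2-2\hn+1}x^{\hn}}{(1-q^{-2}x)(1-q^{-1}x)}\\
 &\quad+\frac{q^{2g-2-2d_1+3\hn}x^{\hn}}{(1-q^3x)(1-q^2x)}
 -\frac{(1+q)q^{g-1-d_2+\hn/2}x^{\hn}}{(1-q^2x)(1-q^{-1}x)}
 \Bigg)\Bigg].
 \end{aligned}
 $$
Setting $u=v=t$ gives the Poincar\'e polynomial of $\cN_\s$.
\end{theorem}

The hypothesis holds for every non-critical $\s$ in the allowed interval
$[\frac{d_1}3-d_2,\,d_1-3d_2]$, because its left end and the numbers
$2n-d_1-d_2$ in it, $n\in\ZZ$, are critical. The summand $+1$ in $n_0$
corrects a misprint in \cite{Mu}; see Remark \ref{rem:misprint}.

Write $M(r,d)$ for the moduli space of semistable bundles of rank $r$
and degree $d$. The second result of \cite{Mu}, first obtained by Earl
and Kirwan \cite{EK}, follows by passing to a limit.

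\begin{theorem}\label{thm:bundles}
If $3$ does not divide $d$, then
 $$
 e(M(3,d))=J\,\frac{(1+u^2v^3)^g(1+u^3v^2)^gK-q^{2g-1}(1+q)^2JK
 +q^{3g-1}(1+q+q^2)J^2}{(1-q)(1-q^2)^2(1-q^3)}\, .
 $$
\end{theorem}

The idea is as follows. Stability of a pair $(E,\phi)$ consists of one
condition on $E$ and one on $\coker\phi$. We drop the first, and sort
the resulting pairs once by the zeros of $\phi$ and once by the
destabilizing subbundle of $E$. Both times the strata parametrize
extensions of ordinary sheaves, with no restriction on the extension
class, so Riemann--Roch computes them. This leaves a count of rank $2$
bundles, which a Hecke modification turns into a geometric series. We
use no flips, Hall algebras, homological algebra of triples or stacks
of infinite type, and we quote no formula for moduli of bundles of rank
greater than one.

The closest earlier work is \cite{MR}. The description of stability by
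two conditions is used there, and Proposition \ref{prop:key} is
equivalent to a case of the wall-crossing formula of that paper. What we
add is its direct proof and its evaluation in rank $3$. Decomposing a
sheaf with a section along a torsion pair is an idea from Bridgeland's
work on threefolds \cite{Br1}; Rota \cite{Ro} relates it to pairs on
curves. The Hecke correspondence comes from \cite{NR}. Recovering
bundles from pairs follows \cite{Th}, and letting the degree tend to
infinity is in the spirit of \cite{BGL}.

\section{Hodge polynomials}\label{sec:hodge}

By Deligne's mixed Hodge theory, $e$ extends from smooth projective
varieties to an additive and multiplicative invariant of all complex
varieties, with $e(\CC)=q$. It extends further, with values in
$\QQ(u,v)$, to algebraic stacks of finite type over $\CC$ with affine
stabilizers, by the rule
$e([Y/\mathrm{GL}_N])=e(Y)/e(\mathrm{GL}_N)$ \cite[\S3]{Br2}. All our
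stacks are of this kind. We need the following standard facts.

\begin{enumerate}
\item The invariant $e$ is additive on disjoint unions and
multiplicative on products. If a morphism $\cY'\to\cY$ is an equivalence
on the groupoids of $\CC$-points, then $e(\cY')=e(\cY)$. If instead its
pull-back to every scheme is Zariski locally trivial with fiber a
variety $V$, then $e(\cY')=e(V)e(\cY)$ \cite[\S3]{Br2}.

\item Let $\cY$ parametrize two flat families $F$, $C$ of coherent
sheaves on $X$, of ranks $r_F,r_C$ and degrees $d_F,d_C$. The stack over
$\cY$ of all extensions $0\to F\to G\to C\to 0$, whose fibers are
$[\Ext^1(C,F)/\Hom(C,F)]$, has Hodge polynomial
 $$
 q^{-\chi(C,F)}e(\cY),\qquad -\chi(C,F)=r_Fr_C(g-1)+r_Fd_C-r_Cd_F
 $$
\cite[Corollary 3.2 and Lemma 3.3]{GHS}.

\item Put $s_k=e(\Sym^kX)$, and $s_k=0$ for $k<0$. Then
$\sum s_kx^k=Z(x)$ \cite{Mac}. Also $e(\Jac^kX)=J$.

\item If $\gcd(r,d)=1$, there is a universal bundle on $M(r,d)\times X$
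\cite[\S4.6]{HL}. So the stack of stable bundles is
$M(r,d)\times B\CC^*$, with Hodge polynomial $e(M(r,d))/(q-1)$.
\end{enumerate}

We abbreviate
 $$
 w_r=\frac{e(M(r,-1))}{q-1}\, ,\qquad \beta=w_1=\frac{J}{q-1}\, ,\qquad
 \gamma=\frac{q^{g-1}\beta^2}{1+q}\, .
 $$
These lie in $\ZZ[[u,v]]$, where we take limits coefficient by
coefficient. If $G\in\ZZ[x][[u,v]]$, then clearly
 \begin{equation}\label{eqn:limit}
 \lim_{N\to\infty}\ \coeff_{x^N}\frac{G(x)}{1-x}=G(1)\, .
 \end{equation}
The ring $\ZZ[x][[u,v]]$ contains $Z(qx)$, $Z(q^2x)$ and $(1-x)Z(x)$.
The last of these equals $-\beta$ at $x=1$.

\section{Moduli spaces of triples and pairs}\label{sec:pairs}

Fix $\tau\in\RR$, and write $\mu$ for the slope of a bundle.

\begin{definition}
A coherent sheaf on $X$ is \emph{high} if all its non-zero locally free
quotients have slope $>\tau$. A vector bundle is \emph{low} if all its
non-zero subsheaves have slope $\leq\tau$.
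\end{definition}

Cutting the Harder--Narasimhan filtration at slope $\tau$ shows that
every bundle $E$ has a unique high subbundle $F$ such that $E/F$ is low.
We call $F$ the \emph{high part} of $E$. It also shows that a sheaf is
high if and only if it has no non-zero map to a low bundle. Hence
quotients and extensions of high sheaves are high.

From now on, a \emph{pair} $(E,\phi)$ is a bundle $E$ with a non-zero
map $\phi\colon\cO\to E$, and isomorphisms of pairs must preserve
$\phi$. In rank $r$ and degree $d$, consider the stacks
 $$
 \begin{aligned}
 \cH(r,d)&=\{\text{high bundles}\},\\
 \cA(r,d)&=\{\text{pairs with $\coker\phi$ high}\},\\
 \cP(r,d)&=\{\text{pairs with $\coker\phi$ high and $E$ low}\}.
 \end{aligned}
 $$
The defining conditions are open. The stacks are of finite type, because
all quotients of the bundles involved have slope at least
$\min(0,\tau)$ (see \cite[\S\S2.3, 3.3]{HL} for openness and
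boundedness). Put
 $$
 h_r(d)=e(\cH(r,d)),\qquad p_r(d)=e(\cP(r,d)).
 $$
Then $h_0(0)=1$, and $h_0(d)=0$ for $d\neq0$. Moreover $h_r(d)=0$ for
$d<r\tau$, and $p_r(d)=0$ for $d<(r-1)\tau$.

Recall that the $\s$-slope of a triple of type $(n_1,n_2,d_1,d_2)$ is
$(d_1+d_2+\s n_2)/(n_1+n_2)$. The triple is $\s$-stable (resp.\
$\s$-semistable) if all its non-zero proper subtriples have smaller
(resp.\ smaller or equal) $\s$-slope.

\begin{lemma}\label{lem:triples}
Let $\s$ be as in Theorem \ref{thm:main}, and take $d=d_1-3d_2$ and
$\tau=(\s+d)/4$. Then $d<3\tau$, the space $\cN_\s$ is smooth and
projective, and $e(\cN_\s)=J\,p_3(d)$.
\end{lemma}

\begin{proof}
The hypotheses on $\s$ say that $d<3\tau$ and $2\tau\notin\ZZ$.
Tensoring with $E_2^{-1}$ preserves (semi)stability and gives a triple
$(E,\cO,\phi)$ of $\s$-slope $\tau$, with $\deg E=d$. Testing the
subtriples $(F,0,0)$ and $(F,\cO,\phi)$, we see that it is semistable if
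and only if
 $$
 \begin{aligned}
 \mu(F)&\leq\tau &&\text{for all subbundles $0\neq F\subseteq E$},\\
 \mu(E/F)&\geq\tau &&\text{for all subbundles $F\subsetneq E$ containing
 $\phi(\cO)$}.
 \end{aligned}
 $$
The second condition forces $\phi\neq0$, as $\mu(E)<\tau$. Equality
never occurs, since $\tau$ is not the slope of $E$ or of a bundle of
rank at most $2$. So semistability and stability both mean that
$(E,\phi)\in\cP(3,d)$. The projective variety $\cN_\s$ is smooth at
every stable triple with $\phi$ injective \cite[Theorem 3.8]{BGPG},
hence everywhere.

An isomorphism between triples of the form $(E,\cO,\phi)$ can be
rescaled to be the identity on $\cO$. Thus the morphism
$\Jac^{d_2}X\times\cP(3,d)\to\cN_\s$ sending $(L,(E,\phi))$ to
$(E\otimes L,L,\phi)$ is bijective on isomorphism classes. If $f$ is an
automorphism of $(E,\phi)\in\cP(3,d)$, then $f-1$ factors through a map
from the high sheaf $\coker\phi$ to the low bundle $E$, so $f=1$. Now
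apply (1).
\end{proof}

\begin{lemma}\label{lem:small}
Fix $r\geq2$. For $m\in\ZZ$, take $d=rm-1$ and $\tau=d/r$. Then
$p_r(d)\to-w_r$ as $m\to\infty$.
\end{lemma}

\begin{proof}
Here a bundle $E$ of rank $r$ and degree $d$ is low if and only if it is
stable, and in that case $\coker\phi$ is high for every $\phi\neq0$. For
large $m$, stability gives $H^1(E)=0$. Then $\cP(r,d)$ is the complement
of the zero section in a vector bundle of rank $d-r(g-1)$ over the stack
of stable bundles. Hence $p_r(d)=(q^{d-r(g-1)}-1)w_r$.
\end{proof}

\section{Description of the strata}\label{sec:strata}

\begin{proposition}\label{prop:key}
If $r\geq1$ and $d\leq r\tau$, then
 $$
 \sum_k q^{(r-1)(g-1)+d-rk}\,s_k\,h_{r-1}(d-k)
 =\sum_{i=0}^{r-1}\sum_n q^{i(r-1-i)(g-1)+id-(r-1)n}\,
 h_i(n)\,p_{r-i}(d-n).
 $$
Both sums are finite, and the term $i=0$ on the right is $p_r(d)$.
\end{proposition}

\begin{proof}
Finiteness follows from the vanishing of $h_r$ and $p_r$ noted above. We
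show that each side equals $e(\cA(r,d))$.

\emph{The zeros of $\phi$.} A pair whose section has divisor of zeros
$D$ is the same thing as an extension of bundles
 $$
 0\to\cO(D)\to E\to Q\to0,
 $$
with $\phi$ the canonical section of $\cO(D)$. The bundle $Q$ is
$\coker\phi$ modulo torsion, so $\coker\phi$ is high exactly when $Q$
is. Thus the pairs in $\cA(r,d)$ with $\deg D=k$ are all such extensions
over $\Sym^kX\times\cH(r-1,d-k)$. By (1) and (2), this gives the left
side.

\emph{The high part of $E$.} Let $(E,\phi)\in\cA(r,d)$, and let $F$ be
the high part of $E$, of rank $i$ and degree $n$. Since $d\leq r\tau$,
the low bundle $E'=E/F$ is non-zero. The induced section $\phi'$ of $E'$
is non-zero too, for otherwise $E'$ would be a quotient of the high
sheaf $C=\coker\phi$. So $F\cap\phi(\cO)=0$, and with $C'=\coker\phi'$
we have an exact sequence
 \begin{equation}\label{eqn:coker}
 0\to F\to C\to C'\to0\, .
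 \end{equation}
In particular $C'$ is high, so $(E',\phi')\in\cP(r-i,d-n)$. The pair is
recovered from these data as
 \begin{equation}\label{eqn:pullback}
 E=C\times_{C'}E',\qquad \phi=(0,\phi').
 \end{equation}

Conversely, take any $F\in\cH(i,n)$, any $(E',\phi')\in\cP(r-i,d-n)$ and
any extension \eqref{eqn:coker} of $C'=\coker\phi'$ by $F$. Define
$(E,\phi)$ by \eqref{eqn:pullback}; this works in families. Then $E$ is
an extension of $E'$ by $F$, so it is a bundle with high part $F$. Also
$\coker\phi=C$ is an extension of high sheaves, so it is high. The two
constructions are inverse to each other, on objects and on isomorphisms.

Thus the pairs in $\cA(r,d)$ with given $(i,n)$ are all the extensions
\eqref{eqn:coker} over $\cH(i,n)\times\cP(r-i,d-n)$. As $C'$ has rank
$r-1-i$ and degree $d-n$, facts (1) and (2) give the right side.
\end{proof}

\section{Hodge polynomials in ranks $1$ and $2$}\label{sec:rank2}

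Put $m=[\tau]+1$ and $\nu=[2\tau]+1$, so that $\nu$ is $2m-1$ or $2m$.
By (4), $h_1(b)=\beta$ for $b\geq m$, and $h_1(b)=0$ otherwise.
Proposition \ref{prop:key} for $r=1$ says that $p_1(d)=s_d$ when
$d\leq\tau$. For $r=2$ it then gives Thaddeus' formula \cite{Th}:
 \begin{equation}\label{eqn:p2}
 p_2(d)=\beta\sum_{b\geq m}s_{d-b}\big(q^{g-1-d+2b}-q^{d-b}\big)
 \qquad (d\leq2\tau).
 \end{equation}

\begin{lemma}\label{lem:w2}
We have
 $$
 w_2=\beta Z(q)+\frac{q\gamma}{1-q}=-J\,\frac{K-q^gJ}{(1-q)^2(1-q^2)}\, .
 $$
\end{lemma}

\begin{proof}
For $d=2m-1$ and $\tau=d/2$, equation \eqref{eqn:p2} reads
 $$
 p_2(d)=\beta\coeff_{x^{m-1}}
 \left(\frac{q^gZ(x)}{1-q^2x}-\frac{Z(qx)}{1-x}\right).
 $$
Let $m\to\infty$. Lemma \ref{lem:small} and \eqref{eqn:limit} give
$-w_2=-q^g\beta^2/(1-q^2)-\beta Z(q)$, which is the claim.
\end{proof}

\begin{proposition}\label{prop:hecke}
The series $H(x)=\sum_n h_2(n)x^n$ equals
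 $$
 H(x)=\frac{w_2\,x^{\nu}}{1-x}+\frac{\gamma\,x^{2m}}{(1-x)(1-q^{-1}x)}\, .
 $$
\end{proposition}

\begin{proof}
Let $\cB_n$ be the stack of bundles of rank $2$ and degree $n$ whose
quotient line bundles all have degree $\geq m$. Then $\cH(2,n)$ equals
$\cB_n$ for $n\geq\nu$, and is empty for $n<\nu$. Also $\cB_{2m-1}$
consists of the stable bundles, so $e(\cB_{2m-1})=w_2$. It is therefore
enough to prove that
 \begin{equation}\label{eqn:hecke}
 e(\cB_n)=e(\cB_{n-1})+\gamma\,q^{2m-n}\qquad(n\geq2m).
 \end{equation}

Fix $y\in X$. Let $\cY$ be the stack of inclusions $Q'\subset Q$ with
$Q\in\cB_n$ and $Q/Q'\cong\CC_y$. It is the projectivization of a rank
$2$ vector bundle on $\cB_n$, so $e(\cY)=(1+q)e(\cB_n)$.

An inclusion $Q'\subset Q$ of bundles with quotient $\CC_y$ is also the
same thing as the bundle $Q'$ together with a line
$\ell=\ker(Q'_y\to Q_y)$ in its fiber. Line subbundles $L\subset Q'$
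correspond bijectively to those of $Q$ by saturation. The saturation is
$L(y)$ if $L_y=\ell$, and $L$ otherwise. So on passing from $Q'$ to $Q$,
the degree of the quotient line bundle is unchanged if $L_y=\ell$, and
goes up by one otherwise.

If $Q'\in\cB_{n-1}$, then $Q\in\cB_n$ for every $\ell$. If
$Q'\notin\cB_{n-1}$, then $Q\in\cB_n$ requires an extension of line
bundles
 $$
 0\to L\to Q'\to L'\to0,\qquad \deg L'=m-1,\quad\deg L=n-m\geq m.
 $$
Given any such extension, every other quotient line bundle of $Q'$
receives a non-zero map from $L$, and so has degree $\geq m$. Hence $L$
is determined by $Q'$, and $Q\in\cB_n$ exactly when $\ell\neq L_y$. This
leaves an affine line of choices for $\ell$. By (1), (2) and (4),
 $$
 e(\cY)=(1+q)\,e(\cB_{n-1})+q\cdot q^{g-1+(m-1)-(n-m)}\beta^2 .
 $$
Dividing by $1+q$ gives \eqref{eqn:hecke}.
\end{proof}

\section{Hodge polynomials of the moduli spaces of triples of rank
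$(3,1)$}\label{sec:rank3}

\begin{proposition}\label{prop:p3}
If $d\leq3\tau$, then
 $$
 \begin{aligned}
 p_3(d)=\coeff_{x^d}Z(x)\Bigg[&w_2\,x^{\nu}
 \left(\frac{q^{2g-2-2d+3\nu}}{1-q^3x}
 -\frac{q^{2d-2\nu}}{1-q^{-2}x}\right)
 +\gamma\,x^{2m}\Bigg(\frac{q^{2d-4m+1}}{(1-q^{-2}x)(1-q^{-1}x)}\\
 &\quad+\frac{q^{2g-2-2d+6m}}{(1-q^3x)(1-q^2x)}
 -\frac{(1+q)q^{g-1+m}}{(1-q^2x)(1-q^{-1}x)}\Bigg)\Bigg].
 \end{aligned}
 $$
\end{proposition}

\begin{proof}
Take $r=3$ in Proposition \ref{prop:key}. If $h_2(n)\neq0$, then
$d-n\leq\tau$, so $p_1(d-n)=s_{d-n}$. Therefore
 $$
 p_3(d)=\sum_n s_{d-n}\,h_2(n)\big(q^{2g-2-2d+3n}-q^{2d-2n}\big)
 -\beta\sum_{a\geq m}q^{g-1+d-2a}\,p_2(d-a).
 $$
In the last sum $d-a\leq2\tau$. So by \eqref{eqn:p2}, the term being
subtracted is
 $$
 (1+q)\gamma\sum_{a,b\geq m}s_{d-a-b}\big(q^{g-1-a+2b}-q^{2d-3a-b}\big).
 $$
Summing the geometric series in $a$ and $b$, we obtain
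 $$
 \begin{aligned}
 p_3(d)=\coeff_{x^d}Z(x)\Bigg[&q^{2g-2-2d}H(q^3x)-q^{2d}H(q^{-2}x)\\
 &-(1+q)\gamma\,x^{2m}\left(\frac{q^{g-1+m}}{(1-q^{-1}x)(1-q^2x)}
 -\frac{q^{2d-4m}}{(1-q^{-3}x)(1-q^{-1}x)}\right)\Bigg].
 \end{aligned}
 $$
Insert $H$ from Proposition \ref{prop:hecke}. Four of the resulting six
terms appear in the statement as they are. The other two add up to
 $$
 \frac{\gamma\,q^{2d-4m}x^{2m}}{1-q^{-3}x}
 \left(\frac{1+q}{1-q^{-1}x}-\frac{1}{1-q^{-2}x}\right)
 =\frac{\gamma\,q^{2d-4m+1}x^{2m}}{(1-q^{-2}x)(1-q^{-1}x)}\, ,
 $$
which is the remaining term.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $d$ and $\tau$ as in Lemma \ref{lem:triples}, so that
$e(\cN_\s)=J\,p_3(d)$ and
 $$
 d=d_1-3d_2,\qquad \nu=n_0-2d_2,\qquad 2m=\hn-2d_2.
 $$
Substitute these in Proposition \ref{prop:p3}, together with
 $$
 w_2=-J\,\frac{K-q^gJ}{(1-q)^2(1-q^2)}\, ,\qquad
 \gamma=J\,\frac{q^{g-1}J}{(1-q)^2(1+q)}\, .
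 $$
This gives the stated formula, term by term. Since $\cN_\s$ is smooth
and projective, $e(\cN_\s)(t,t)$ is its Poincar\'e polynomial.
\end{proof}

\begin{remark}\label{rem:misprint}
The statement in the arXiv version of \cite{Mu} has
$n_0=[\frac{\s+d_1+d_2}{2}]$. Its proof, and its application in
\cite[\S7]{Mu}, use the least integer greater than
$\frac{\s+d_1+d_2}{2}$, as we do. The correction is needed: for
$(d_1,d_2,\s)=(2,0,1)$, the printed value would add the non-zero term
$Jw_2s_1(q^{2g-3}-q^2)$ to $e(\cN_\s)$.
\end{remark}

\section{Hodge polynomial of the moduli space of rank $3$ bundles}
\label{sec:bundles}

\begin{proof}[Proof of Theorem \ref{thm:bundles}]
Twisting and dualizing identify all the spaces $M(3,d)$ with $3\nmid d$,
so we must compute $(q-1)w_3$. Take $d=3m-1$ and $\tau=d/3$ in
Proposition \ref{prop:p3}; then $\nu=2m$. We absorb the factors
$q^{2m-2}$ and $q^{m-1}$ by replacing $x$ with $q^2x$ and $qx$
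respectively. This shows that $p_3(d)$ is the coefficient of $x^{m-1}$
in
 $$
 \frac{q^{2g}Z(x)}{1-q^3x}\left(w_2+\frac{\gamma}{1-q^2x}\right)
 -\frac{Z(q^2x)}{1-x}\left(w_2-\frac{q\gamma}{1-qx}\right)
 -\frac{q^{2g-1}\beta^2Z(qx)}{(1-x)(1-q^3x)}\, .
 $$
Let $m\to\infty$. By Lemma \ref{lem:small} and \eqref{eqn:limit}, and
then by Lemma \ref{lem:w2},
 $$
 \begin{aligned}
 w_3&=\frac{q^{2g}\beta}{1-q^3}\left(w_2+\frac{\gamma}{1-q^2}\right)
 +Z(q^2)\left(w_2-\frac{q\gamma}{1-q}\right)
 +\frac{q^{2g-1}\beta^2Z(q)}{1-q^3}\\
 &=\beta Z(q)Z(q^2)+\frac{q^{2g-1}(1+q)}{1-q^3}\,\beta^2Z(q)
 +\frac{q^{3g-1}}{(1-q^2)^2}\,\beta^3 .
 \end{aligned}
 $$
After multiplication by $q-1$, these are the three terms of the theorem.
\end{proof}

\begin{thebibliography}{MMMM}

\bibitem{BGL} \textsc{Bifet, E.; Ghione, F.; Letizia, M.}: On the
Abel--Jacobi map for divisors of higher rank on a curve.
\textsl{Math. Ann.} \textbf{299} (1994) 641--672.

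\bibitem{BGP} \textsc{Bradlow, S. B.; Garc\'{\i}a-Prada, O.}: Stable
triples, equivariant bundles and dimensional reduction.
\textsl{Math. Ann.} \textbf{304} (1996) 225--252.

\bibitem{BGPG} \textsc{Bradlow, S. B.; Garc\'{\i}a-Prada, O.; Gothen,
P. B.}: Moduli spaces of holomorphic triples over compact Riemann
surfaces. \textsl{Math. Ann.} \textbf{328} (2004) 299--351.

\bibitem{Br1} \textsc{Bridgeland, T.}: Hall algebras and curve-counting
invariants. \textsl{J. Amer. Math. Soc.} \textbf{24} (2011) 969--998.

\bibitem{Br2} \textsc{Bridgeland, T.}: An introduction to motivic Hall
algebras. \textsl{Adv. Math.} \textbf{229} (2012) 102--138.

\bibitem{EK} \textsc{Earl, R.; Kirwan, F.}: The Hodge numbers of the
moduli spaces of vector bundles over a Riemann surface.
\textsl{Q. J. Math.} \textbf{51} (2000) 465--483.

\bibitem{GHS} \textsc{Garc\'{\i}a-Prada, O.; Heinloth, J.; Schmitt, A.}:
On the motives of moduli of chains and Higgs bundles.
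\textsl{J. Eur. Math. Soc.} \textbf{16} (2014) 2617--2668. Numbering as
in \texttt{arXiv:1104.5558}.

\bibitem{HL} \textsc{Huybrechts, D.; Lehn, M.}: \textsl{The geometry of
moduli spaces of sheaves}. Second edition, Cambridge University Press,
2010.

\bibitem{Mac} \textsc{Macdonald, I. G.}: Symmetric products of an
algebraic curve. \textsl{Topology} \textbf{1} (1962) 319--343.

\bibitem{MR} \textsc{Mozgovoy, S.; Reineke, M.}: Moduli spaces of stable
pairs and non-abelian zeta functions of curves via wall-crossing.
\textsl{J. \'Ec. polytech. Math.} \textbf{1} (2014) 117--146.
\texttt{arXiv:1310.4991}.

\bibitem{Mu} \textsc{Mu\~noz, V.}: Hodge polynomials of the moduli
spaces of rank $3$ pairs. \textsl{Geom. Dedicata} \textbf{136} (2008)
17--46. \texttt{arXiv:0706.0593}.

\bibitem{NR} \textsc{Narasimhan, M. S.; Ramanan, S.}: Deformations of
the moduli space of vector bundles over an algebraic curve.
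\textsl{Ann. of Math.} \textbf{101} (1975) 391--417.

\bibitem{Ro} \textsc{Rota, F.}: Some Quot schemes in tilted hearts and
moduli spaces of stable pairs. \texttt{arXiv:2005.02202}.

\bibitem{Sch} \textsc{Schmitt, A.}: A universal construction for moduli
spaces of decorated vector bundles over curves.
\textsl{Transform. Groups} \textbf{9} (2004) 167--209.

\bibitem{Th} \textsc{Thaddeus, M.}: Stable pairs, linear systems and the
Verlinde formula. \textsl{Invent. Math.} \textbf{117} (1994) 317--353.

\end{thebibliography}
\end{document}
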